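\documentclass[11pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\B{\mathbb B}
\newcommand\G{\mathbb G}
\newcommand\E{\mathbb E}
\newcommand\Prob{\mathbb P}
\newcommand\mL{\mathcal L}
\newcommand\la{\lambda}
\newcommand\vep{\varepsilon}
\numberwithin{equation}{section}

\title{Sharp relative P\'olya inequalities and the Remez problem for the euclidean ball}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\noindent{\bf Abstract} Let $B$ be a euclidean ball in a generic real subspace $\G\neq\C^n$ of $\C^n$, of real dimension $N$. We prove that among the subsets of $B$ of given relative logarithmic capacity, an explicit slab has the largest volume. This holds in every dimension and for every value of the capacity. It gives the best constant in the real P\'olya inequality of Benelkourchi, Jennane and Zeriahi, which is asymptotic to $\sqrt{8N/\pi}$. It also gives the exact Remez inequality on all euclidean balls and on all spheres of dimension at least two.

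For the complex ball we prove that the best constant is $n(1+1/n)^{n+1}(1-1/n)^{n-1}$ when $n=1$ and when $n$ is large enough. In every dimension this is the best constant in the limit of small capacity.

\section{Introduction}

The problem of bounding a polynomial on a ball by its values on a subset of given volume was solved by Remez for an interval, and was posed in several variables by Brudnyi and Ganzburg (cf. [Re], [Br-Ga]). For plurisubharmonic functions of logarithmic growth it amounts to comparing the volume of a subset $K$ of a ball $B$ with its relative logarithmic capacity $T_B(K)$ (cf. [Er-Li-Sa], [B], [Be-Je-Ze]).

Benelkourchi, Jennane and Zeriahi ([Be-Je-Ze], Theorem 3.1) proved that the relative volume of $K$ is at most $c_nT_B(K)^2$ when $B$ is a ball of $\C^n$, where
$$c_n=\frac{4^n(n!)^2}{(2n-1)!}\sim2\sqrt\pi\,n^{3/2},$$
and at most $8N\,T_B(K)$ when $B$ is a ball of a generic subspace of real dimension $N<2n$. In the second case the inequality of [Br-Ga] gives the constant $4N$. That inequality holds on every convex body and is sharp for cones; see [Ca-Wr] and [Ga 2] for plurisubharmonic and weighted versions. As far as we know, the extremal sets for the ball have not been determined for any $N\ge2$. The situation on spheres is similar. The problem on the circle is solved (cf. [Ti-Yu], [Go-Ti]), while the inequalities known in higher dimension do not have exact constants (cf. [Ga 1], [Ch-Hu] and the references there).

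The purpose of this paper is to find the optimal form of the two inequalities of [Be-Je-Ze].

In the real case we solve the problem completely. We compute the largest relative volume of a set of given capacity and show that a slab attains it. The best constant turns out to be of order $\sqrt N$ rather than $N$. Earlier proofs slice the ball by straight lines through a maximum point of the function. We lift the function to a sphere and use instead a family of circles through that point, which is adapted to the set by solving a differential equation.

In the complex case we replace $c_n$ by the optimal constant, which is $n+1+O(1/n)$, for all $n$ beyond an absolute threshold $n_0$. We do not compute $n_0$. For $2\le n<n_0$ we obtain the optimal constant only in the limit of small capacity.

As applications we give the exact bound for the size of real plurisubharmonic lemniscates and the exact Remez inequality on balls and spheres.

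\section{Preliminaries}

We write $\la_k$ for $k$-dimensional Lebesgue measure and $\omega_k$ for the volume of the unit ball of $\R^k$, with $\omega_0=1$. A real subspace $\G\subset\C^n$ is {\it generic} if $\G+i\G=\C^n$. Up to a unitary map it is $\C^m\times\R^{n-m}$, and $m$ is called its complex dimension.

The Lelong class $\mL(\C^n)$ consists of the plurisubharmonic functions $u\not\equiv-\infty$ such that $u-\log^+|z|$ is bounded above. For a Borel subset $K$ of a closed ball $B\subset\G$, let $V_K=\sup\{u\in\mL(\C^n);\ u\le0\text{ on }K\}$, let $V_K^*$ be its upper regularization, and put
$$T_B(K)=\exp(-\max_BV_K^*).$$
Pluripolar sets have capacity zero and measure zero in $\G$. If $K$ is not pluripolar, then $V_K^*\in\mL(\C^n)$, and $V_K^*=0$ on $K$ outside a pluripolar set (cf. [Kl], [Be-Je-Ze]). So a set of capacity $t\in(0,1)$ is contained, up to a null set, in a lemniscate
\begin{equation}\label{lemn}
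K_t(u)=\{z\in B;\ u(z)\le\log t\},\qquad u\in\mL(\C^n),\quad\max_Bu=0.
\end{equation}
It is therefore enough to bound the volume of lemniscates. Conversely $T_B(K_t(u))\le t$, because $u-\log t\le V_{K_t(u)}$.

We use two classical inequalities in the plane. P\'olya's inequality (cf. [Ra]) says that if $\nu$ is a compactly supported probability measure and $U^\nu(z)=\int\log|z-\zeta|\,d\nu(\zeta)$, then
\begin{equation}\label{polya}
\la_2(\{U^\nu\le\log t\})\le\pi t^2.
\end{equation}
The Ahlfors--Beurling inequality [Ah-Be] says that for a compact set $E$,
\begin{equation}\label{AB}
\Big|\frac1\pi\int_E\frac{d\la_2(\zeta)}{z-\zeta}\Big|^2\le\frac{\la_2(E)}\pi,\qquad z\in\C.
\end{equation}

Let $v\in\mL(\C)$. Complete its Riesz measure $\Delta v/2\pi$ to a probability measure $\mu$ on the Riemann sphere $\hat\C$ by an atom at infinity, and put
$$\phi(s)=\frac1{2\pi}\int_0^{2\pi}v(se^{i\theta})\,d\theta-\log s .$$
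The formulas of Riesz and Jensen read
\begin{equation}\label{riesz}
v(z)=\phi(1)+\int\log\frac{|z-\zeta|}{\max(1,|\zeta|)}\,d\mu(\zeta),\qquad
\phi(s)-\phi(s')=\int_s^{s'}\mu(|\zeta|>x)\,\frac{dx}x .
\end{equation}
Here and below, integrands are extended to $\zeta=\infty$ by continuity. In particular $\phi$ is nonincreasing and
\begin{equation}\label{upper}
v(z)\le\phi(1)+\log(1+|z|).
\end{equation}
Let $\mu_s$ be obtained from $\mu$ by sweeping the mass in $|\zeta|>s$ onto the circle $|\zeta|=s$. The function $v_s=\phi(s)+U^{\mu_s}$ equals $v$ on $|z|\le s$. On $|z|>s$, the function $v_s-\log|z/s|$ is the Poisson integral of the values of $v$ on the circle. By (\ref{polya}),
\begin{equation}\label{polya2}
\la_2(\{|z|\le s;\ v(z)\le\log t\})\le\pi t^2e^{-2\phi(s)}\le\pi t^2s^2e^{-2v(0)}.
\end{equation}

Finally we recall two compactness properties (cf. [H\"o]). A sequence of plurisubharmonic functions $u_j$ which is locally uniformly bounded above, and bounded below at one point, has a subsequence converging in $L^1_{loc}$ to a plurisubharmonic function $u$. Along this subsequence $\limsup u_j\le u$ everywhere. The second property is the following.

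\begin{lem}\label{ui}
Let $\psi_j\to\psi$ in $L^1_{loc}(\C)$, all these functions being subharmonic. Let $\nu>0$, and assume that the Riesz measure of $\psi$ has no atom of mass $\ge\nu$ in the compact set $S$. Then there are $p>1$, $\eta\in(0,2\nu)$ and measures $\pi_j$ of bounded mass such that, for large $j$,
$$e^{-2p\psi_j(w)}\le\int|w-\zeta|^{-\eta}\,d\pi_j(\zeta),\qquad w\in S.$$
\end{lem}
\begin{proof}
Cover $S$ by finitely many open discs of diameter less than $1$ on which, for large $j$, the Riesz mass of $\psi_j$ is at most some $\nu'<\nu$. On each disc, $\psi_j$ is the potential of this mass plus a harmonic function. The harmonic functions are bounded in $L^1$, hence locally uniformly bounded. Choose $p>1$ with $\eta=2p\nu'<2\nu$, apply Jensen's inequality to the potentials, and sum over the discs.
\end{proof}

\section{Sharp relative P\'olya inequalities}

With the convention $0^0=1$, put
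$$\gamma_n=n\Big(1+\frac1n\Big)^{n+1}\Big(1-\frac1n\Big)^{n-1},\qquad
\kappa_N=4\,\frac{\omega_{N-1}}{\omega_N}\Big(1+\frac1N\Big)^{\frac{N+1}2}\Big(1-\frac1N\Big)^{\frac{N-1}2}.$$
Then $\gamma_1=4$ and $\gamma_n=n+1+O(1/n)$. Also $\kappa_1=4$, $\kappa_2=6\sqrt3/\pi$, $\kappa_3=32/9$ and $\kappa_N\sim\sqrt{8N/\pi}$.

If $\xi$ is uniformly distributed in the unit ball of $\R^N$, then $1-\xi_1$ has the density
$$f_N(x)=\frac{\omega_{N-1}}{\omega_N}\big(x(2-x)\big)^{\frac{N-1}2},\qquad0\le x\le2.$$
For $0<t<1$ define
\begin{equation}\label{ab}
Q=\Big(\frac{1+t}{1-t}\Big)^2,\qquad
\alpha=2\,\frac{Q^{\frac{N+1}{N-1}}-1}{Q^{\frac{2N}{N-1}}-1},\qquad\beta=Q\alpha,\qquad
F_N(t)=\int_\alpha^\beta f_N(x)\,dx,
\end{equation}
where $\alpha=2/Q$ if $N=1$. The function $W(x)=xf_N(x)$ increases up to $x_0=1+1/N$ and then decreases, and $W(\alpha)=W(\beta)$ when $N\ge2$. So $[\alpha,\beta]$ is the superlevel set of $W$ whose endpoints have ratio $Q$. It follows that $F_N$, extended by $F_N(0)=0$ and $F_N(1)=1$, is an increasing homeomorphism of $[0,1]$.

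Here is our main result.

\begin{thm}\label{main}
1) There is an absolute constant $n_0$ with the following property. If $n=1$ or $n\ge n_0$, then for every closed ball $\B\subset\C^n$ and every Borel set $K\subset\B$,
\begin{equation}\label{mainC}
\frac{\la_{2n}(K)}{\la_{2n}(\B)}\le\gamma_n\,T_\B(K)^2 .
\end{equation}
The constant is optimal. More precisely, for every $n\ge1$,
\begin{equation}\label{limit}
\lim_{t\to0}\ \sup_{0<T_\B(K)\le t}\ \frac{\la_{2n}(K)}{\la_{2n}(\B)\,T_\B(K)^2}=\gamma_n .
\end{equation}
2) Let $\G\subset\C^n$ be a generic subspace of complex dimension $m\le n-1$, and let $N=n+m$. For every closed ball $B\subset\G$ and every Borel set $K\subset B$,
\begin{equation}\label{mainR}
\frac{\la_N(K)}{\la_N(B)}\le F_N\big(T_B(K)\big)\le\kappa_N\,T_B(K).
\end{equation}
For every $t\in(0,1)$ there is a slab of $B$ with capacity $t$ and relative volume $F_N(t)$. The constant $\kappa_N$ is optimal.
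\end{thm}

We prove part 2) in this section and part 1) in the next one. We begin with an inequality in one variable. The auxiliary function in its proof is a signed variant of the one which computes the analytic capacity of a subset of the real line (cf. [Po]).

\begin{lem}\label{one}
Let $q>0$ and $0<t<1$. Let $v$ be subharmonic on $\hat\C\setminus\{\pm iq\}$, with $v(\infty)=0$ and with $v+\log|z^2+q^2|$ bounded above near $\pm iq$. Let $\chi:\R\to[0,1]$ be continuous with compact support $E$, and assume that $v\le\log t$ on $E$. Then
$$\min_{s\in\R}\int_\R\frac{|r-s|\,\chi(r)}{r^2+q^2}\,dr\le\log Q .$$
\end{lem}
\begin{proof}
We may assume $\chi\not\equiv0$. Let $s$ be a median of the measure $\chi(r)\,dr/(r^2+q^2)$, so that
\begin{equation}\label{median}
\int_\R\frac{\operatorname{sgn}(r-s)\,\chi(r)}{r^2+q^2}\,dr=0 .
\end{equation}
Let $I$ be the integral in the statement for this $s$. The function
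$$H(z)=\int_\R\operatorname{sgn}(r-s)\,\chi(r)\Big(\frac1{r-z}-\frac r{r^2+q^2}\Big)dr$$
is holomorphic on $\hat\C\setminus E$. By (\ref{median}), $H(\pm iq)=0$ and $H(\infty)=-I$. Moreover
$$|\Im H(z)|\le\int_E\frac{|\Im z|}{|r-z|^2}\,dr<\pi,$$
so $h=\tanh(H/4)$ is holomorphic on $\hat\C\setminus E$ and $|h|<1$.

Since $h(\pm iq)=0$, the function $v+\log|h|$ extends subharmonically across $\pm iq$. Its upper limits on $E$ are at most $\log t$. The maximum principle at infinity gives $\tanh(I/4)\le t$, that is, $I\le\log Q$.
\end{proof}

The next lemma replaces the slicing lemma of [Be-Je-Ze]. The formula for the area swept by a line turning about a moving pivot is classical in the theory of planimeters (cf. [Fo-Le-Ta]). We take as pivot the median of the mass carried by the line.

\begin{lem}\label{sweep}
Let $g\ge0$ be a smooth function with compact support in $\R^2$. Assume that for every line $l$,
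$$\min_{y_0\in l}\int_l|y-y_0|\,g(y)\,d\la_1(y)\le D.$$
Then $\int g\,d\la_2\le\pi D$.
\end{lem}
\begin{proof}
Identify $\R^2$ with $\C$. Let the support of $g$ lie in $|y|\le R$, and put $g_\vep=g+\vep e^{-|y|^2}$. For real $\theta$ and $p$, the positive function $r\mapsto g_\vep((r+ip)e^{i\theta})$ has a unique median $s(\theta,p)$. We have $|s|\le R$, and $s$ is smooth by the implicit function theorem. The median minimizes the first absolute moment, and for $g$ a minimizer can be taken in $[-R,R]$. Hence
\begin{equation}\label{mom}
\int_\R|r-s(\theta,p)|\,g_\vep((r+ip)e^{i\theta})\,dr\le D+\vep\int_\R(R+|r|)e^{-r^2}dr .
\end{equation}

Consider the differential equation
$$p'(\theta)=-s(\theta,p(\theta)),\qquad0\le\theta\le\pi .$$
Its solutions exist on $[0,\pi]$, depend continuously on $p(0)$, and satisfy $|p(\pi)-p(0)|\le\pi R$. Thus $p(\pi)+p(0)$ takes both signs as $p(0)$ varies, and there is a solution with $p(\pi)=-p(0)$.

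For this solution put $Y(\theta,r)=(r+ip(\theta))e^{i\theta}$. For every $y\in\C$ the function $\Im(ye^{-i\theta})-p(\theta)$ takes opposite values at $0$ and $\pi$, so it has a zero. Therefore $Y$ maps $[0,\pi]\times\R$ onto $\C$. The absolute value of its Jacobian is $|r+p'(\theta)|=|r-s(\theta,p(\theta))|$. The area formula gives
$$\int g_\vep\,d\la_2\le\int_0^\pi\!\!\int_\R|r-s(\theta,p(\theta))|\,g_\vep(Y(\theta,r))\,dr\,d\theta .$$
Now apply (\ref{mom}) and let $\vep\to0$.
\end{proof}

Together these lemmas give an inequality on the unit sphere $S^{N+1}\subset\R^{N+2}$ which does not depend on $N$.

\begin{lem}\label{sphere}
Let $N\ge1$, $0<t<1$, $a\in S^{N+1}$, and let $u\in\mL(\C^{N+2})$ satisfy $u(a)=0$. For $0<x<2$ let $\vartheta(x)$ be the proportion of the parallel $\{\xi\in S^{N+1};\ 1-\langle\xi,a\rangle=x\}$ on which $u\le\log t$. Then
\begin{equation}\label{log}
\int_0^2\vartheta(x)\,\frac{dx}x\le\log Q .
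\end{equation}
Consequently the set $\{u\le\log t\}$ has normalized measure at most $F_N(t)$ in $S^{N+1}$.
\end{lem}
\begin{proof}
The uniform measure on the unit sphere of $a^\perp$ is an average of uniform measures on great circles. So it suffices to prove (\ref{log}) on each great $2$-sphere through $a$, that is, for $N=1$. Since $Q$ is continuous in $t$, we may also replace $\{u\le\log t\}$ by the open set $\{u<\log t\}$.

Use the stereographic parametrization
$$\Sigma(y)=\frac{(|y|^2-1)a+2y}{1+|y|^2},\qquad y\in a^\perp\simeq\C .$$
Here $x=2/(1+|y|^2)$, so the left side of (\ref{log}) equals
$$\frac1\pi\int_\Omega\frac{d\la_2(y)}{1+|y|^2},\qquad\Omega=\{u\circ\Sigma<\log t\}.$$
Let $0\le\chi\le1$ be smooth with compact support in $\Omega$, and put $g=\chi/(1+|y|^2)$.

On the line $y=(r+ip)e^{i\theta}$ we have $1+|y|^2=r^2+q^2$, where $q^2=1+p^2$. On this line $\Sigma$ is a rational function of $r$. Its extension to complex $r$, with values in $\C^3$, has only simple poles at $\pm iq$ and takes the value $a$ at infinity. The composition of $u$ with this extension satisfies the hypotheses of Lemma \ref{one}. So Lemma \ref{sweep} applies to $g$ with $D=\log Q$. Letting $\chi$ increase to ${\bf1}_\Omega$ proves (\ref{log}).

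For general $N$, the variable $1-\langle\xi,a\rangle$ has density $f_N$ on $S^{N+1}$. Since $[\alpha,\beta]=\{W\ge W(\alpha)\}$ and $0\le\vartheta\le1$, we have $(\vartheta-{\bf1}_{[\alpha,\beta]})(W-W(\alpha))\le0$. Integration against $dx/x$ gives
\[\int_0^2\vartheta f_N\,dx-F_N(t)\le W(\alpha)\Big(\int_0^2\vartheta\,\frac{dx}x-\log Q\Big)\le0.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, part 2)]
We may assume that $B$ is the unit ball of $\G=\C^m\times\R^{n-m}$. Let $u$ be as in (\ref{lemn}). A linear isometry $\R^N\to\G$ extends to a complex linear map $\C^N\to\C^n$. Composing $u$ with this map and with the projection $\C^{N+2}\to\C^N$, we get a function of $\mL(\C^{N+2})$ which vanishes at some point of $S^{N+1}$. By Archimedes' theorem, the projection carries the normalized measure of $S^{N+1}$ to the normalized volume of the unit ball of $\R^N$. Lemma \ref{sphere} therefore gives $\la_N(K_t(u))\le F_N(t)\la_N(B)$. This proves the first inequality in (\ref{mainR}).

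The coordinate $z_n$ is real on $\G$. The slab $S=\{z\in B;\ \alpha\le1-z_n\le\beta\}$ has relative volume $F_N(t)$, so $T_B(S)\ge t$ by what we have just proved. On the other hand $V_S(z)\ge V_{[\alpha,\beta]}(1-z_n)$, and
$$V_{[\alpha,\beta]}(0)=\log\frac{\sqrt\beta+\sqrt\alpha}{\sqrt\beta-\sqrt\alpha}=\log\frac1t .$$
Hence $T_B(S)=t$.

It remains to compare $F_N(t)$ with $\kappa_Nt$. Note that $\kappa_N=4x_0f_N(x_0)$. The function $(x+x_0)^2f_N(x)$ is maximal on $[0,2]$ at $x_0$: for $N\ge2$ its logarithm is concave with a critical point there, and for $N=1$ it is increasing. Thus $f_N(x)\le\kappa_Nx_0(x+x_0)^{-2}$, and
$$F_N(t)\le\kappa_N\frac{x_0(\beta-\alpha)}{(\alpha+x_0)(\beta+x_0)}\le\kappa_N\frac{\beta-\alpha}{(\sqrt\alpha+\sqrt\beta)^2}=\kappa_Nt .$$
As $t\to0$, both $\alpha$ and $\beta$ tend to $x_0$, and $\beta-\alpha\sim4x_0t$. So $F_N(t)/t\to\kappa_N$.
\end{proof}

\section{The complex ball}

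In this section $\B$ is the unit ball and $C$ denotes absolute constants. In the four lemmas, $n\ge2$ and $c=1/n$. We shall reduce (\ref{mainC}) to an inequality in $\C^2$. The functions which are close to $\log|z|$ will be treated by a second order expansion, and the others by compactness.

Again we start in one variable. For $v\in\mL(\C)$, with the notation of Section 2, put
$$b=\int\min(1,|\zeta|^2)\,d\mu,\qquad\Lambda=v_{1/2}(1).$$

\begin{lem}\label{oneC}
Let $v\in\mL(\C)$ satisfy $v(z)\ge\log(\tau|1-cz|)$ on $\C$, where $\tau>0$. Let $0<r\le1$, let $E$ be the set of points with $|z|\le r$ where equality holds, and put
$$J=\frac1{\pi\tau^2}\int_E\frac{d\la_2(z)}{|1-cz|^{2n+2}},\qquad Z=\frac13\min\big\{1,(\phi(r)-\phi(1/2))^+\big\}.$$
Then $\Lambda\ge v(1)$, $|\Lambda-\phi(1)|\le C\sqrt b$, and
\begin{equation}\label{J}
J\le Ce^{-2\phi(r)},\qquad J\le e^{-2\Lambda}(1-Z+Cb).
\end{equation}
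\end{lem}
\begin{proof}
On the unit disc $|1-cz|\le2$ and $|1-cz|^{-n-1}\le8$. So the first inequality in (\ref{J}) follows from (\ref{polya2}).

For $s<1$, formula (\ref{riesz}) gives
$$v_s(1)=\phi(1)+\int\log\frac{\max(|1-\zeta|,|\zeta/s-s|)}{\max(1,|\zeta|)}\,d\mu(\zeta),$$
where $|\zeta/s-s|>|1-\zeta|$ exactly when $|\zeta|>s$. Hence $\Lambda\ge v(1)$. For $s=1/2$ the integrand is $O(\min(1,|\zeta|))$, so $|\Lambda-\phi(1)|\le C\sqrt b$. For $s\le1/2$ and $|\zeta|>s$ we have
$$-s\,\partial_s\log|\zeta/s-s|=\Re\frac{\zeta+s^2}{\zeta-s^2}\ge\frac13 .$$
Now fix $s=\min(r,1/2)$. It follows that $v_s(1)-\Lambda\ge\frac13(\phi(s)-\phi(1/2))$, and so
\begin{equation}\label{gain}
e^{-2v_s(1)}\le e^{-2\Lambda}(1-Z).
\end{equation}

Let $E'$ be a compact subset of $E\cap\{|z|\le s\}$ of positive area. Put
$$\vartheta(z)=\frac{z-c}{1-cz},\qquad A=\frac{\la_2(\vartheta(E'))}\pi,\qquad h(z)=\frac1\pi\int_{\vartheta(E')}\frac{d\la_2(\xi)}{\vartheta(z)-\xi}.$$
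The function $h$ is holomorphic on $\hat\C\setminus E'$ and vanishes at $1/c$. By (\ref{AB}), $|h|^2\le A$. Thus $v_s-\log(\tau|1-cz|)+\log(|h|/\sqrt A)$ is subharmonic on $\hat\C\setminus E'$, with nonpositive upper limits on $E'$. Evaluating it at $1$ we get
$$\tau^2(1-c)^2e^{-2v_s(1)}\ge\frac{|h(1)|^2}A\ge\frac{2\Re h(1)}{1+c}-\frac A{(1+c)^2}.$$
After the substitution $\xi=\vartheta(z)$ this becomes
$$\frac1{\pi\tau^2}\int_{E'}\Big(2\Re\frac{1-cz}{1-z}-1\Big)\frac{d\la_2(z)}{|1-cz|^4}\le e^{-2v_s(1)}.$$
On $|z|\le1/2$, both this integrand and $|1-cz|^{-2n-2}$ are equal to $1+2(1+c)\Re z+O(|z|^2)$, uniformly in $n$. This is the reason for the choice $c=1/n$. On $1/2\le|z|\le1$ the weight in $J$ is at most $C|z|^2$. Exhausting $E\cap\{|z|\le s\}$ by compact sets, we obtain
\begin{equation}\label{Jmom}
J\le e^{-2v_s(1)}+\frac C{\tau^2}\int_E|z|^2\,d\la_2 .
\end{equation}

We estimate the last integral. Put $\nu=\mu_1$ and $d=2\tau e^{-\phi(1)}$. Then $\int|\zeta|^2d\nu=b$, and $U^\nu\le\log d$ on $E$, so $\la_2(E)\le\pi d^2$. Since $v(0)\ge\log\tau$, we have $\log(d/2)\le U^\nu(0)\le\frac12\log b$. Thus $d\le2\sqrt b$.

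For $x\ge4\sqrt b$, the part of $\nu$ in $|\zeta|>x/2$ has mass at most $1/4$. If $z\in E$ and $|z|>x$, then
$$\int_{|\zeta|>x/2}\log\frac{|z-\zeta|}{x/2}\,d\nu(\zeta)<\log\frac{2d}x\le0 .$$
Applying (\ref{polya}) to this part of $\nu$, normalized, we get $\la_2(E\cap\{|z|>x\})\le\pi(x/2)^2(2d/x)^8$. Therefore
$$\int_E|z|^2d\la_2\le16\pi bd^2+Cd^8\int_{4\sqrt b}^\infty x^{-5}dx\le Cbd^2\le Cb\,\tau^2e^{-2\Lambda}.$$
With (\ref{gain}) and (\ref{Jmom}) this proves the lemma.
\end{proof}

We pass to two variables. Call a pair $(v,\tau)$ {\it admissible} if $\tau>0$, $v\in\mL(\C^2)$ and
$$v(1,0)=0,\qquad v(z,w)\ge\log(\tau|1-cz|),\qquad v\le\log\frac{1+c}{1-c}\ \text{ on the unit ball}.$$
Let $w$ be a random point of the unit disc with density $\frac{n-1}\pi|w|^{2n-4}$, and put $r=\sqrt{1-|w|^2}$. Thus
\begin{equation}\label{law}
\Prob(r<x)=1-(1-x^2)^{n-1}\ge\tfrac12\min\{1,(n-1)x^2\},\qquad0\le x\le1 .
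\end{equation}
We apply Lemma \ref{oneC} to $v(\cdot,w)$ and $r$. This defines $\mu^w$, $\phi(s,w)$ and random variables $b,\Lambda,Z,J$. Our goal is the inequality $\E J\le1$.

A bar denotes the mean over the circle $|w|=\rho$. Let $\bar\mu$ be the mean of $\mu^w$ over $|w|=1$, and put
$$\Phi(s)=\bar\phi(s,1),\qquad M(s)=\bar\mu(|\zeta|>s),\qquad\vep=\int\min(1,|\zeta|^2)\,d\bar\mu .$$
Then $\Phi(s)-\Phi(s')=\int_s^{s'}M(x)\,dx/x$, and $M(s)\le\vep/s^2$ for $s\le1$. The function $\phi(s,\cdot)$ belongs to $\mL(\C)$, so $\bar\phi(s,\rho)$ is nondecreasing in $\rho$. Restricting $v$ to lines through the origin shows that $\bar\phi(ks,k\rho)$ is nonincreasing in $k$. Hence
\begin{equation}\label{comp}
\Phi(s/\rho)\le\bar\phi(s,\rho)\le\Phi(s)\quad(\rho\le1),\qquad
\Phi(s)\le\bar\phi(s,\rho)\le\Phi(s/\rho)\quad(\rho\ge1).
\end{equation}

\begin{lem}\label{fluct}
We have $\E b\le C\vep$. For $0<s\le1$, the variable $X_s=\phi(s,w)-\bar\phi(s,|w|)$ satisfies
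$$\E\exp\Big(\frac{|X_s|}{C\min(1,\sqrt\vep/s)}\Big)\le C .$$
\end{lem}
\begin{proof}
Let $\rho\le1$. By (\ref{riesz}) and (\ref{comp}), the mean of $\mu^w(|\zeta|>s)$ over $|w|=\rho$ is at most
$$\frac{\bar\phi(s/2,\rho)-\bar\phi(s,\rho)}{\log2}\le\frac{\Phi(s/2)-\Phi(s/\rho)}{\log2}\le M(s/2)\,\frac{\log(2/\rho)}{\log2}.$$
Integrate against $2s\,ds$ on $[0,1]$. Since $\E\log(2/|w|)\le C$, we get $\E b\le C\vep$.

Let $\nu$ be the Riesz measure of $\phi(s,\cdot)$. Its mass is at most $1$. For $R\ge1$, Jensen's formula and (\ref{comp}) give
$$\nu(|\zeta|\le R)\log2\le\bar\phi(s,2R)-\bar\phi(s,R)\le\Phi(s/2R)-\Phi(s)\le2\vep R^2/s^2 .$$
Consequently
$$\sigma:=\int\min(1,1/|\zeta|)\,d\nu=\int_1^\infty\nu(|\zeta|\le R)\,\frac{dR}{R^2}\le C\min(1,\sqrt\vep/s).$$
Now $X_s=\int\log\big(|w-\zeta|/\max(|w|,|\zeta|)\big)d\nu(\zeta)$. On a circle $|w|=\rho\le1$, the integrand has the distribution of $\log|1-xe^{i\theta}|$ for some $x\le\min(1,1/|\zeta|)$. The mean in $\theta$ of $\exp\big(|\log|1-xe^{i\theta}||/4x\big)$ is bounded for $0<x\le1$. Jensen's inequality for the probability measure $\sigma^{-1}\min(1,1/|\zeta|)\,d\nu$ then gives $\E\exp(|X_s|/4\sigma)\le C$. If $\sigma=0$, then $X_s=0$.
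\end{proof}

\begin{lem}\label{near}
There are absolute constants $\vep_0\in(0,1)$ and $n_1$ such that $\E J\le1$ for every $n\ge n_1$ and every admissible pair with $\vep\le\vep_0$.
\end{lem}
\begin{proof}
Up to an additive constant, $\Lambda$ is a Poisson integral of $v(\cdot,w)$, so it is subharmonic in $w$. Its circle means therefore satisfy $\bar\Lambda\ge\Lambda|_{w=0}\ge v(1,0)=0$.

Put $X=\Lambda-\bar\Lambda(|w|)$, so that $\E X=0$. By Lemmas \ref{oneC} and \ref{fluct}, the variable $X'=X-X_1$ satisfies $|X'|\le C$ and $\E X'^2\le C\vep$. We have $X^2e^{4|X|}\le CX'^2+CX_1^2e^{4|X_1|}$. So Lemma \ref{fluct} gives $\E(X^2e^{4|X|})\le C\vep$ when $\vep$ is below an absolute constant. Hence $Y=e^{-2X}-1$ satisfies $\E Y\le C\vep$ and $\E Y^2\le C\vep$. Using (\ref{J}) together with $-YZ\le\frac12(Y^2+Z)$ and $Yb\le Y^2+b$, we obtain
\begin{equation}\label{exp}
\E J\le\E\big[(1+Y)(1-Z+Cb)\big]\le1+C_1\vep-\tfrac12\E Z,
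\end{equation}
where $C_1$ is absolute. It remains to show that $\E Z\ge2C_1\vep$.

Fix $\delta\le1/16$ and let $n-1\ge\delta^{-2}$. The event $r\le\delta$ has probability at least $1/2$, and on it $|w|\ge1/2$. We bound $Z$ from below on this event in two ways.

First, $0\le\phi(r,w)-\phi(4r,w)\le\log4<2$, so $6Z\ge\phi(r,w)-\phi(4r,w)$. By (\ref{comp}), the circle mean of the right side is at least $\Phi(2r)-\Phi(4r)\ge M(4r)\log2$. With (\ref{law}) this gives
\begin{equation}\label{Z1}
18\,\E Z\ge2\int\Prob\big(r<\min(\delta,|\zeta|/4)\big)\,d\bar\mu(\zeta)\ge\frac1\delta\int_{|\zeta|\le\sqrt\delta}|\zeta|^2d\bar\mu .
\end{equation}

Second, put $G=\phi(\delta,w)-\phi(1/2,w)\ge0$. Then $3Z\ge\min(1,G)\ge G-G^4$. By (\ref{comp}),
$$M(\sqrt\delta)\log\frac1{2\sqrt\delta}\le\Phi(2\delta)-\Phi(1/2)\le\bar G\le\Phi(\delta)-\Phi(1)\le\frac\vep{\delta^2}.$$
Since $G=\bar G+X_\delta-X_{1/2}$, Lemma \ref{fluct} gives $\E(G^4;\,r\le\delta)\le C\delta^{-8}\vep^2$. This is at most $\vep$ if $\vep$ is small enough in terms of $\delta$. Then
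\begin{equation}\label{Z2}
3\,\E Z\ge A\,M(\sqrt\delta)-\vep,\qquad\text{where }A=\frac12\log\frac1{2\sqrt\delta}\le\frac1\delta .
\end{equation}

Adding (\ref{Z1}) and (\ref{Z2}) we get $21\,\E Z\ge(A-1)\vep$. Choose first $\delta$ so that $A-1\ge42C_1$, and then $n_1$ and $\vep_0$. The lemma follows from (\ref{exp}).
\end{proof}

\begin{lem}\label{far}
The supremum of $\E J$ over the admissible pairs with $\vep\ge\vep_0$ tends to $0$ as $n\to\infty$.
\end{lem}
\begin{proof}
Take $n_j\to\infty$ and corresponding pairs $(v_j,\tau_j)$. By (\ref{J}), it suffices to show that $\E e^{-2\phi_j(r,w)}\to0$ along a subsequence.

Put $s_0=\sqrt{\vep_0/2}$. Since $\vep\le s_0^2+M(s_0)$, we have $M_j(s_0)\ge\vep_0/2$. By (\ref{upper}), $\Phi_j(1)\ge\phi_j(1,0)\ge-\log2$. So for $r\le\delta<s_0/2$,
$$\phi_j(r,w)\ge\phi_j(\delta,w)\ge\Phi_j(2\delta)+X_\delta\ge\frac{\vep_0}2\log\frac{s_0}{2\delta}-\log2+X_\delta .$$
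Here $\E|X_\delta|\le C$ and $\Prob(r\le\delta)\to1$. As $\delta$ is arbitrary, $e^{-2\phi_j(r,w)}\to0$ in probability. This variable is at most $e^{-2\psi_j(w)}$, where $\psi_j=\phi_j(1,\cdot)$. It is therefore enough to bound $\E e^{-2p\psi_j}$ for some $p>1$.

We have $v_j\le o(1)+\log^+|(z,w)|$, $v_j(1,0)=0$ and $\psi_j(0)\ge-\log2$. Passing to a subsequence, $v_j\to v$ and $\psi_j\to\psi$ in $L^1_{loc}$. The limits satisfy $\psi(0)>-\infty$ and, using (\ref{upper}),
$$v\le\log^+|(z,w)|,\qquad v(1,0)=0,\qquad v(z,w)\le\psi(w)+\log(1+|z|).$$
We claim that the Riesz measure of $\psi$ has no atom of mass $\ge1/2$ in the closed unit disc. The required bound then follows from Lemma \ref{ui}, because for $\eta<1$ the quantity $\E|w-\zeta|^{-\eta}\le C_\eta\E|w|^{-\eta}$ is bounded uniformly in $\zeta$ and $n$.

Suppose that there is such an atom at $w_0$. Then $0<|w_0|\le1$ and $v(0,w_0)=-\infty$. So $v$ is not identically zero in the open unit ball, and hence it is negative there. Put
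$$f(x)=v\Big(\frac{x+1}2,\ \frac{x-1}2\,\frac{w_0}{|w_0|}\Big),\quad x\in\C,\qquad x_1=1+2|w_0|\in(1,3].$$
Then $f\in\mL(\C)$, $f(1)=0$, $f\le0$ on $|x|\le1$ and $f<0$ on $|x|<1$. By the maximum principle there is $k>0$ such that $f(x)\le k\log|x|$ for $1/2\le|x|\le1$. Near $x_1$ we have $f\le\frac12\log|x-x_1|+O(1)$, so the maximum principle also gives
$$f(x)\le\log|x|-\frac12\log\Big|\frac{x_1x-1}{x-x_1}\Big|,\qquad|x|\ge1 .$$
The right side vanishes on the unit circle, and its radial derivative at $1$ is $1-\frac{x_1+1}{2(x_1-1)}\le0$. Hence $f(x)\le O(|x-1|^2)$ for $|x|\ge1$ near $1$. The mean of $f$ on the circle $|x-1|=\rho$ is thus at most $-k\rho/\pi+O(\rho^2)$, which is negative for small $\rho$. This contradicts $f(1)=0$ and proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, part 1)]
{\it The inequality.} Let $u$ be as in (\ref{lemn}). After a rotation, $u(a)=0$ at $a=(1,0,\dots,0)$. For $n=1$, (\ref{mainC}) follows from (\ref{polya2}) on the disc of radius $2$ about $a$; this case is in [Be-Je-Ze].

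Let $n\ge2$. For a unit vector $e\in\C^{n-1}$ put $u_e(z,w)=\max(u(z,we),\log t)$. In polar coordinates, the relative volume of $K_t(u)$ is the mean over $e$ of
$$I_e=\frac{n(n-1)}{\pi^2}\int_{\{u_e=\log t,\ |z|^2+|w|^2\le1\}}|w|^{2n-4}\,d\la_4 .$$
Consider the automorphism
$$\Theta(z,w)=\Big(\frac{z-c}{1-cz},\ \frac{\sqrt{1-c^2}\,w}{1-cz}\Big)$$
of the unit ball of $\C^2$. It fixes $(1,0)$, and its real Jacobian is $(1-c^2)^3|1-cz|^{-6}$. Put
$$v=u_e\circ\Theta+\log\frac{|1-cz|}{1-c},\qquad\tau=\frac t{1-c}.$$
The function $v$ extends across $z=1/c$ to an element of $\mL(\C^2)$, and $(v,\tau)$ is admissible. Changing variables gives
$$I_e=n(1-c^2)^{n+1}\tau^2\,\E J=\gamma_nt^2\,\E J .$$
By Lemmas \ref{near} and \ref{far}, there is $n_0$ such that $\E J\le1$ for all admissible pairs when $n\ge n_0$. This proves (\ref{mainC}).

{\it Optimality.} Let $0\le x<1$ and $u=\log(|z_1+x|/(1+x))$. Then
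\begin{equation}\label{tube}
\lim_{t\to0}\frac{\la_{2n}(K_t(u))}{t^2\la_{2n}(\B)}=n(1-x^2)^{n-1}(1+x)^2 .
\end{equation}
The supremum of the right side over $x$ is $\gamma_n$, which is its value at $x=1/n$. So the limit in (\ref{limit}) is at least $\gamma_n$.

{\it Small capacity.} It remains to prove the opposite inequality in (\ref{limit}) for a fixed $n\ge2$. Let $t_j\to0$, and let $u_j$ be as in (\ref{lemn}) with $u_j(a)=0$. By compactness and Fubini's theorem we may assume that $u_j\to u\in\mL(\C^n)$ in $L^1_{loc}$, both on $\C^n$ and on almost every line $L=\{a+\zeta e;\ \zeta\in\C\}$, $e\in S^{2n-1}$. Then $u\le0$ on $\B$ and $u(a)=0$. We have
$$\frac{\la_{2n}(K_{t_j}(u_j))}{t_j^2}=\frac1{2\pi}\int_{S^{2n-1}}I_j(e)\,d\sigma(e),\qquad I_j(e)=\frac1{t_j^2}\int_{K_{t_j}(u_j)\cap L}|\zeta|^{2n-2}d\la_2(\zeta).$$
By (\ref{polya2}), the region $|\zeta|\le R$ contributes at most $\pi R^{2n}$ to $I_j$. In particular the $I_j$ are uniformly bounded. By Lemma \ref{ui} and Chebyshev's inequality, a compact set which contains no atom of mass $1$ of the Riesz measure of $u|_L$ contributes $o(1)$. So for almost every $L$, either this measure is a unit mass at a point $a+\zeta_0e\in\B$ and $\limsup I_j\le\pi|\zeta_0|^{2n}$, or else $I_j\to0$.

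Let $P$ be the set of points where the Lelong number of $u$ is at least $1$. If $y\in P$, Liouville's theorem gives $u(y+\zeta h)=u(y+h)+\log|\zeta|$ for all $h$ and $\zeta$. Composing such homotheties, we see that $P$ is empty or is an affine subspace along which $u$ is translation invariant. Also $a\notin P$.

If $P$ is not a hyperplane, almost every $L$ misses it. By Skoda's theorem [Sk], $e^{-2u}$ is locally integrable wherever the Lelong number is less than $1$. So for almost every $L$ it is locally integrable on $L\setminus\{a\}$, and there is no unit atom. Hence $I_j\to0$ almost everywhere.

If $P$ is a hyperplane, then $u=\log|\ell|$ with $\ell$ affine. For almost every $L$, the bound found for $\limsup I_j$ is the limit of $I_j$ for the constant sequence $u_j=u$. By Fatou's lemma and dominated convergence,
$$\limsup_j\,t_j^{-2}\la_{2n}(K_{t_j}(u_j))\le\lim_{t\to0}t^{-2}\la_{2n}(K_t(u)).$$
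The right side is zero if $P$ misses the open ball, and otherwise it is at most $\gamma_n\la_{2n}(\B)$ by (\ref{tube}). This proves (\ref{limit}).
\end{proof}

\noindent{\bf Remarks:} 1) Together with the inequality of [Be-Je-Ze] for $n<n_0$, the theorem shows that the best constant for the complex ball lies between $\gamma_n$ and $Cn$ in every dimension. We expect (\ref{mainC}) to hold for $2\le n<n_0$ as well, but we have not proved it.

2) It was conjectured in [Be-Je-Ze] that the constant $c_n/4$ in the complex slicing lemma (Lemma 3.3 there) can be replaced by $n$. This would have given the constant $4n$ in (\ref{mainC}), but it is false for $n\ge2$. Indeed, on each complex line $L$ through $a\in\partial\B$, keep the fraction $\delta$ of the disc $L\cap\B$ which is farthest from $a$. The mean of $|e_1|^{2n}$ on $S^{2n-1}$ is $n!(n-1)!/(2n-1)!$. So as $\delta\to0$, the union of these sets has relative volume asymptotic to
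$$n4^{n-1}\,\frac{n!(n-1)!}{(2n-1)!}\,\delta=\frac{c_n}4\,\delta .$$

\section{Relative size of lemniscates and Remez inequalities}

By Section 2, Theorem \ref{main} can be restated as follows. This sharpens Theorem 4.1 of [Be-Je-Ze].

\begin{thm}\label{size}
1) Let $n=1$ or $n\ge n_0$. If $\B\subset\C^n$ is a closed ball and $u\in\mL(\C^n)$ satisfies $\max_\B u=0$, then
$$\frac{\la_{2n}(\{z\in\B;\ u(z)\le-s\})}{\la_{2n}(\B)}\le\gamma_ne^{-2s},\qquad s>0,$$
and $\gamma_n$ is optimal.\\
2) Let $B$ be a closed ball of a generic subspace of real dimension $N<2n$. If $u\in\mL(\C^n)$ satisfies $\max_Bu=0$, then
$$\frac{\la_N(\{z\in B;\ u(z)\le-s\})}{\la_N(B)}\le F_N(e^{-s})\le\kappa_Ne^{-s},\qquad s>0 .$$
For every $s$ there is a function for which the first inequality is an equality.
\end{thm}

We deduce the solution of the problem of Brudnyi and Ganzburg, for every degree, dimension and volume.

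\begin{cor}
Let $N\ge1$, and let $X$ be the unit ball of $\R^N$ or the unit sphere $S^{N+1}$. Let $K\subset X$ have normalized measure $\la\in(0,1)$, and put $t=F_N^{-1}(\la)$. Then every polynomial $P$ of degree at most $d\ge1$, with real or complex coefficients, satisfies
$$\max_X|P|\le\frac{t^d+t^{-d}}2\,\sup_K|P|\le\Big(\frac{\kappa_N}\la\Big)^d\sup_K|P| .$$
The first inequality is an equality for
$$K=\{\xi\in X;\ \alpha\le1-\xi_1\le\beta\},\qquad P(\xi)=\mathcal T_d\Big(\frac{\alpha+\beta-2(1-\xi_1)}{\beta-\alpha}\Big),$$
where $\alpha,\beta$ are given by (\ref{ab}) and $\mathcal T_d$ is the Chebyshev polynomial of degree $d$.
\end{cor}
\begin{proof}
Normalize so that $\sup_K|P|=1$, and let $A=\max_X|P|$. We may assume $A>1$. Replacing $P$ by $\Re(e^{i\theta}P)$ for a suitable $\theta$, we may assume that $P$ is real, with the same $A$ and with $|P|\le1$ on $K$.

The function $u=\frac1dV_{[-1,1]}\circ P$ is in the Lelong class. It vanishes on $K$, and its maximum on $X$ is $s=\frac1d\operatorname{arccosh}A$. Theorem \ref{size} for the ball, or Lemma \ref{sphere} for the sphere, gives $\la\le F_N(e^{-s})$. Hence $t\le e^{-s}$, which means that $A\le(t^d+t^{-d})/2$. The second inequality follows from $\la\le\kappa_Nt$.

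In the example $|P|\le1$ on $K$. At $\xi_1=1$ the argument of $\mathcal T_d$ equals $(Q+1)/(Q-1)=(t+t^{-1})/2$, so $P$ takes the value $(t^d+t^{-d})/2$ there.
\end{proof}

For $N=1$ we have $F_1(t)=4t/(1+t)^2$, and the constant is $\mathcal T_d(2/\la-1)$. On the interval this is Remez's theorem. On $S^2$ the same constant is optimal, and spherical caps are extremal.

\noindent AMS classification: 32U05, 32U20, 41A17, 41A44.

\end{document}
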